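# Shampoo symmetry theorem: symmetric noise guarantees convergence exactly for one-sided preconditioning

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Shampoo optimizer preconditions a matrix gradient from the left, from the right, or from both sides. With fixed averaging parameters and a fixed batch size, it has been unknown whether Shampoo converges even on strongly convex quadratic problems with Gaussian noise. We settle this question. Shampoo converges on all problems with symmetrically distributed noise if and only if its preconditioner is one-sided.

One-sided Shampoo finds stationary points of non-convex problems at the rate $(N^{-1}\log N)^{1/4}$, uniformly in the damping and with only a first moment of the noise. For two-sided Shampoo, including the usual exponents $1/4$ and $1/2$, we construct Gaussian quadratic problems on which convergence to the minimizer has probability zero. If the number of matrix entries is even, the iterates can be forced to stay away from the minimizer by a distance proportional to the noise level. Finally, the smallest Hessian condition number at which this instability can occur has the exact order $(1-\beta_2)^{-2}$.

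## 1 Introduction

Shampoo [12] is a matrix counterpart of AdaGrad. Its version with exponential moving averages [2, 20] won the external tuning track of the AlgoPerf competition [14]. It is debated whether one should precondition on one side or on both. The known convex bounds favor one side [1, 22], experiments favor two [11], and the known non-convex rate is the same for both [15]. That rate, however, requires the averaging parameters to tend to one as the number of steps grows. In implementations they are constants.

For constant parameters, Dereich, Do, Jentzen, and von Wurstemberger [7] showed on a class of quadratic stochastic optimization problems (SOPs) that Adam converges to the minimizer exactly when the data are symmetrically distributed. They average the update over the noise with the parameter frozen. They then analyze the resulting vector field by changing the sign of one gradient at a time, which leaves the preconditioner unchanged. We apply this idea to Shampoo and find an obstruction to convergence that symmetry does not remove.

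We write $\langle\cdot,\cdot\rangle$ and $|\cdot|$ for the Frobenius product and norm, $\|\cdot\|$ for the operator norm, and $\operatorname{cond}(H)=\|H\|\|H^{-1}\|$. Positive definite operators are understood to be symmetric.

**Setting 1.1.** Let $d_1,d_2\ge2$, $E=\mathbb R^{d_1\times d_2}$, $0<\beta_1\le\beta_2<1$, and $\varepsilon>0$. Let $a,b\in[0,\frac12]$ satisfy $a+b\ge\frac12$. Given $\Theta_0\in E$, learning rates $\gamma_n>0$, and stochastic gradients $G_n$, the Shampoo process is defined by $M_0=0$, $L_0=0$, $R_0=0$, and
$$
\begin{aligned}
M_n&=\beta_1M_{n-1}+(1-\beta_1)G_n,\\
L_n&=\beta_2L_{n-1}+(1-\beta_2)G_nG_n^\top,\qquad R_n=\beta_2R_{n-1}+(1-\beta_2)G_n^\top G_n,\\
\Theta_n&=\Theta_{n-1}-\gamma_n(\varepsilon I+L_n)^{-a}M_n(\varepsilon I+R_n)^{-b}.
\end{aligned}\tag{1}
$$

This setting is in force throughout. The method is *one-sided* if $ab=0$, that is, if $(a,b)$ is $(\frac12,0)$ or $(0,\frac12)$. Otherwise it is *two-sided*. The original exponents are $a=b=\frac14$, and $a=b=\frac12$ is also common. Recursion (1) is the one analyzed in [15], without weight decay. We do not treat grafting, bias correction, or delayed updates of the matrix roots.

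**Definition 1.2.** A *symmetric SOP* consists of a function $f\in C^1(E,\mathbb R)$ that is bounded below, i.i.d. random variables $U_n$, and a measurable map $\mathcal G$ with the following properties. For some constant $\Lambda$ and all $\theta,\theta'\in E$,
$$\mathbb E|\mathcal G(\theta,U_1)-\nabla f(\theta)|\le\Lambda,\qquad \mathbb E|\mathcal G(\theta,U_1)-\mathcal G(\theta',U_1)|\le\Lambda|\theta-\theta'|,$$
and $\mathcal G(\theta,U_1)-\nabla f(\theta)$ has the same law as its negative. The stochastic gradients are $G_n=\mathcal G(\Theta_{n-1},U_n)$.

For positive definite operators $H,\Sigma$ on $E$, the *Gaussian quadratic SOP* $(H,\Sigma)$ is the special case $f(\theta)=\frac12\langle\theta,H\theta\rangle$ and $G_n=H\Theta_{n-1}+\xi_n$, with i.i.d. $\xi_n\sim\mathcal N(0,\Sigma)$.

Both classes are closed under mini-batch averaging, so no batch size appears below.

### 1.1 First main result: Shampoo symmetry theorem

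**Theorem 1.3 (Shampoo symmetry theorem).** *Let $\gamma_n=\gamma n^{-\nu}$ with $\gamma>0$ and $\nu\in(\frac12,1]$. The following are equivalent.*

1. *For every symmetric SOP and every $\Theta_0$, we have $\nabla f(\Theta_n)\to0$ almost surely.*
2. *For every Gaussian quadratic SOP, the process started at the minimizer $0$ satisfies $\mathbb P(\Theta_n\to0)>0$.*
3. *The method is one-sided.*

Under symmetric noise the minimizer is always a zero of the averaged update. What fails for two-sided Shampoo is the stability of this zero. In our example a block of very noisy entries makes the right preconditioner almost freeze the entry $(1,2)$. Through the left preconditioner, the gradient in that entry still influences the update of the entry $(1,1)$. A suitable Hessian turns this one-way coupling into an instability.

### 1.2 Second main result: convergence rates and error floors

The next two theorems quantify the two sides of the dichotomy. Put $\omega(t)=t^2/(1+t)$.

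**Theorem 1.4 (One-sided Shampoo).** *Assume $ab=0$. Fix a symmetric SOP, $\Theta_0$, $\beta_1$, $\beta_2$, and $B\ge1$. There is a constant $C$ such that for all $\varepsilon\in(0,B]$, all non-increasing $(\gamma_n)\subseteq(0,B]$, and all $N\ge2$,*
$$\sum_{n=1}^N\gamma_n\,\mathbb E\,\omega(|\nabla f(\Theta_{n-1})|)\le C\Big(1+\sum_{n=1}^N\gamma_n^2\log(n+1)\Big).\tag{2}$$
*The constant learning rate $(N\log N)^{-1/2}$ gives*
$$\frac1N\sum_{n=1}^N\mathbb E|\nabla f(\Theta_{n-1})|\le C\Big(\frac{\log N}{N}\Big)^{1/4}.$$
*If $\sum\gamma_n=\infty$ and $\sum\gamma_n^2\log n<\infty$, then $\nabla f(\Theta_n)\to0$ almost surely.*

**Theorem 1.5 (Two-sided Shampoo).** *Assume that $ab>0$ and that $d_1d_2$ is even. There are $H$, $\Sigma$, and $c>0$, depending only on $d_1,d_2,a,b,\beta_1,\beta_2$, with the following property. Let $\varepsilon>0$, $\sigma\ge\sqrt\varepsilon/c$, $\Theta_0\in E$, and $\gamma_n=\gamma n^{-\nu}$ with $\gamma>0$ and $\nu\in(0,1]$. Then on the Gaussian quadratic SOP $(H,\sigma^2\Sigma)$,*
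$$\mathbb P\Big(\liminf_{n\to\infty}|\Theta_n|\ge c\sigma\Big)=1 .$$

### 1.3 Third main result: the critical condition number

**Theorem 1.6.** *Assume $ab>0$. There are $c,C>0$, depending only on $d_1,d_2,a,b$, such that the following holds for all $\beta_1,\beta_2,\varepsilon$ and all $\gamma_n=\gamma n^{-\nu}$ with $\gamma>0$ and $\nu\in(0,1]$.*

1. *For every Gaussian quadratic SOP with $\operatorname{cond}(H)\le c(1-\beta_2)^{-2}$, the process started at $0$ satisfies $\mathbb P(\Theta_n\to0)>0$.*
2. *If $1-\beta_2\le c$, there is a Gaussian quadratic SOP with $\operatorname{cond}(H)\le C(1-\beta_2)^{-2}$ on which $\mathbb P(\Theta_n\to0)=0$ for every $\Theta_0$.*

Item 1 is a statement of local stability. It holds for every noise covariance, however ill-conditioned.

### 1.4 Literature review

**Upper bounds for Shampoo.** Bounds for convex problems are proved in [12] for the original method and in [1, 22] for the one-sided method. Nonstationary problems are treated in [19]. The closest work is that of Li, Dong, and Lin [15]. For $a+b=\frac12$ they prove the rate $N^{-1/4}$ without any symmetry. They assume finite variance, take $1-\beta_1$ and $1-\beta_2$ of order $N^{-1/2}$, and obtain a worst-case constant that depends on $\varepsilon$.

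Theorem 1.4 removes these three restrictions for one-sided Shampoo on symmetric SOPs, at the cost of a logarithm. Theorem 1.5 shows that two-sided Shampoo admits no such result. To our knowledge, this is the first separation of the two methods with respect to convergence itself.

**Lower bounds for related optimizers.** Non-convergence under skewed noise is known for Adam [7, 18]. A convergence–divergence transition in $(\beta_1,\beta_2)$ is established in [23], and a non-convergence result for Muon in [10]. Adam is essentially the $1\times1$ case of (1), so some assumption on the noise is needed in Theorem 1.4. We know of no earlier counterexample for Shampoo with symmetric noise.

**Sources of the methods.** The averaged vector field was introduced for Adam in [8] and related to the iterates in [9]. Two uses of sign changes come from [7, Section 4.2]: they determine the sign of the field, and they cancel the mixed terms in its derivative. Odd nonlinearities under symmetric noise were studied earlier in [5, 13].

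Section 4 follows the theory of non-convergence to unstable points [4, 17]. We give proofs because our update has memory and we need a quantitative conclusion. Lemma 3.1 is in the spirit of the complex uniform convexity of the trace class [6]. Lemma 5.5 is known [3, 16].

### 1.5 Structure of this article

Section 2 introduces the Shampoo vector field, and Section 3 proves Theorem 1.4. Section 4 transfers stability and instability from the field to the process. Section 5 constructs the counterexamples and proves Theorem 1.5. Section 6 proves Theorems 1.6 and 1.3.

## 2 The Shampoo vector field

In this section we write the update as a function of the past gradients and compute the derivative of its average.

### 2.1 Regularity of the update

Put $\rho=\sqrt{\beta_2}$, $u_k=(1-\beta_2)\beta_2^k$, and $w_k=(1-\beta_1)\beta_1^k$ for $k\ge0$. For a sequence $g=(g_k)_{k\ge0}$ of matrices let
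$$|g|_\rho=\sum_k\rho^k|g_k|,\qquad |g|_u=\Big(\sum_ku_k|g_k|^2\Big)^{1/2}\le|g|_\rho .$$
A *history* is a sequence in $E$ with $|g|_\rho<\infty$. We identify elements of $E$ with constant histories. For a history $g$ and $\varepsilon\ge0$ set
$$M=\sum_kw_kg_k,\quad L=\varepsilon I+\sum_ku_kg_kg_k^\top,\quad R=\varepsilon I+\sum_ku_kg_k^\top g_k,\quad\Psi_\varepsilon(g)=L^{-a}MR^{-b},$$
where the last definition requires $L$ and $R$ to be invertible. Then (1) reads $\Theta_n=\Theta_{n-1}-\gamma_n\Psi_\varepsilon(g^n)$ with $g^n=(G_n,\dots,G_1,0,\dots)$. Note that $L$ and $R$ do not change when a single $g_k$ changes sign. We write $\partial_k$ for the derivative with respect to $g_k$.

**Lemma 2.1.** *Let $\lambda_*>0$ be the smallest of the eigenvalues of $L$ and $R$. There is $C=C(d_1,d_2,\beta_2)$ such that for all $V\in E$ and $k\ge0$:*

1. $|\Psi_\varepsilon(g)|\le C\lambda_*^{1/2-a-b}$;
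2. $|L^a\,\partial_k(L^{-a})[V]\,L^{1/2}|\le d_1u_k\|L^{-1/2}g_k\|\,|V|$, *and the transposed bound holds for $R$*;
3. $|\partial_k\Psi_\varepsilon(g)[V]|\le C\rho^k\lambda_*^{-a-b}|V|$.

*In particular, for $\varepsilon>0$ the map $\Psi_\varepsilon$ is bounded and Lipschitz for $|\cdot|_\rho$.*

*Proof of Lemma 2.1.* From $u_kg_kg_k^\top\preceq L$ we get $\|L^{-1/2}g_k\|\le u_k^{-1/2}$. Since $w_ku_k^{-1/2}\le C\rho^k$, it follows that $\|L^{-1/2}M\|\le C$. Likewise $\|MR^{-1/2}\|\le C$.

We work in orthonormal eigenbases of $L$ and $R$, with eigenvalues $\sigma_i^2$ and $\tau_j^2$. Then $|M_{ij}|\le C\min\{\sigma_i,\tau_j\}\le C\sigma_i^{2a}\tau_j^{1-2a}$, which proves item 1.

The $(i,j)$ entry of $\partial_kL[V]=u_k(Vg_k^\top+g_kV^\top)$ has modulus at most $u_k|V|\|L^{-1/2}g_k\|(\sigma_i+\sigma_j)$. The derivative of $L\mapsto L^{-a}$ multiplies this entry by the divided difference of $x^{-a}$ at $\sigma_i^2$ and $\sigma_j^2$. With $t=\sigma_i/\sigma_j$,
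$$\sigma_i^{2a}\sigma_j(\sigma_i+\sigma_j)\Big|\frac{\sigma_i^{-2a}-\sigma_j^{-2a}}{\sigma_i^2-\sigma_j^2}\Big|=\Big|\frac{1-t^{2a}}{1-t}\Big|\le1,$$
where the case $t=1$ is read as a limit. This proves item 2. Item 3 follows from the product rule, item 2, and the bounds in the first paragraph. ∎

### 2.2 Inverse moments of the preconditioners

**Lemma 2.2.** *Let $g_k$ be i.i.d. Gaussian $m\times m'$ matrices, not necessarily centered, and let $\varepsilon\ge0$. Assume that $\bar L=\mathbb EL$ is invertible, and put $\hat L=\bar L^{-1/2}L\bar L^{-1/2}$. For all $q\ge1$ and $\beta_2\ge\beta_0>0$,*
$$\mathbb E\|\hat L^{-1}\|^q\le C(q,m,m',\beta_0).$$

*Proof of Lemma 2.2.* For a unit vector $x$ we have $x^\top\hat Lx=\sum_ku_kV_k$. Here the $V_k$ are i.i.d. with mean one, and each is a sum of $m'+1$ squares of real, possibly constant, Gaussian variables. Every nonzero real Gaussian variable $Z$ satisfies $\mathbb E|Z|^{-1/2}\le C(\mathbb EZ^2)^{-1/4}$. Hence $\mathbb EV_k^{-1/4}\le C$.

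Let $p\in\mathbb N$ and split the indices into residue classes modulo $4p$. Each class has $u$-weight at least $\beta_0^{4p}/(4p)$. The weighted averages $\bar V_i$ over the classes are independent, and $\mathbb E\bar V_i^{-1/4}\le C$ by convexity. The inequality of arithmetic and geometric means gives $x^\top\hat Lx\ge\beta_0^{4p}\prod_i\bar V_i^{1/(4p)}$. Therefore $\mathbb E(x^\top\hat Lx)^{-p}\le C$.

Computing the volume of an ellipsoid in polar coordinates shows that $(\det\hat L)^{-1/2}$ is the average of $(x^\top\hat Lx)^{-m/2}$ over the unit sphere. By Jensen's inequality, $(\det\hat L)^{-1}$ has bounded moments of all orders. So does $\operatorname{tr}\hat L$, by Minkowski's inequality. The claim follows from $\|\hat L^{-1}\|\le(\operatorname{tr}\hat L)^{m-1}/\det\hat L$. ∎

### 2.3 Derivative of the vector field at the minimizer

Let $\zeta_k$ be i.i.d. standard Gaussian in $E$, let $T$ be an invertible operator on $E$, and put $\xi_k=T\zeta_k$. For $\varepsilon>0$, the *Shampoo vector field* for the covariance $TT^\top$ is
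$$F_\varepsilon(\mu)=\mathbb E\,\Psi_\varepsilon\big((\mu+\xi_k)_{k\ge0}\big),\qquad\mu\in E .$$

**Lemma 2.3.** *The field $F_\varepsilon$ is bounded, Lipschitz, and $C^1$, and $F_\varepsilon(0)=0$. The map $(\varepsilon,\mu)\mapsto DF_\varepsilon(\mu)$ extends continuously to $[0,\infty)\times E$. For $\varepsilon\ge0$, its value $J_\varepsilon$ at $\mu=0$ satisfies*
$$J_\varepsilon TV=\sum_kw_k\,\mathbb E\big[L^{-a}\xi_kR^{-b}\,\langle\zeta_k,V\rangle\big],\qquad V\in E,\tag{3}$$
*where $L$ and $R$ belong to the history $\xi$.*

*Proof of Lemma 2.3.* Since $\Psi_\varepsilon$ is odd, $F_\varepsilon(0)=0$. For $\varepsilon>0$, Lemma 2.1 gives the stated regularity and allows differentiation under the expectation. Gaussian integration by parts yields $DF_\varepsilon(\mu)T=\sum_kQ_k(\varepsilon,\mu)$, where
$$Q_k(\varepsilon,\mu)V=\mathbb E\big[\partial_k\Psi_\varepsilon(\mu+\xi)[TV]\big]=\mathbb E\big[\Psi_\varepsilon(\mu+\xi)\langle\zeta_k,V\rangle\big].$$
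For the history $\mu+\xi$ we have $\mathbb EL\succeq\mathbb E\xi_0\xi_0^\top\succ0$, and similarly for $R$. By Lemma 2.2, all moments of $\lambda_*^{-1}$ are bounded uniformly in $(\varepsilon,\mu)$.

By Lemma 2.1(1) and uniform integrability, the second expression for $Q_k$ is continuous on $[0,\infty)\times E$. By Lemma 2.1(3), the first expression gives $\|Q_k\|\le C\rho^k$. So the series converges uniformly and its sum is continuous.

Finally, let $\mu=0$ and expand $M=\sum_jw_j\xi_j$ in the second expression. For $j\ne k$, changing the sign of $\zeta_j$ shows that the $j$-th term has mean zero. This proves (3). ∎

## 3 Convergence rates for one-sided Shampoo

In this section we prove Theorem 1.4. By transposition we may assume $(a,b)=(\frac12,0)$. The update is then a combination of partial gradients of a nuclear norm. This norm has flat directions, but we show that it is always curved in at least one of two related directions.

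### 3.1 A subharmonicity property of the nuclear norm

**Lemma 3.1.** *Let $X=[X_0,X_1,X_2]$ have full row rank, with $X_0,X_1\in E$, and let $Y\in E$. Let $\chi(x,y)$ be the nuclear norm of $[X_0+xY,X_1+yY,X_2]$. Then*
$$(\partial_x^2+\partial_y^2)\chi(0,0)\ge\frac{\|Y\|^2}{100\|X\|}.$$

*Proof of Lemma 3.1.* We may assume $\|Y\|=1$. Write $X=PU$ with $P=(XX^\top)^{1/2}$ and $UU^\top=I$. The gradient of the nuclear norm $\operatorname{tr}P$ is $U$.

Differentiating $X=PU$ in a direction $W$ gives $W=P'U+PU'$. Here $P'$ is symmetric and $U'U^\top$ is antisymmetric, so $\langle U',P'U\rangle=0$. The second derivative of $\operatorname{tr}P$ in the direction $W$ is therefore
$$\langle U',W\rangle=\langle U',PU'\rangle\ge\frac{|PU'|^2}{\|P\|}=\frac{|W-P'U|^2}{\|X\|}.$$

Take $W_0=[Y,0,0]$ and $W_1=[0,Y,0]$, and let $S_0,S_1$ be the corresponding matrices $P'$. It suffices to exclude that $\|W_i-S_iU\|\le0.1$ for both $i$. In that case $\|S_i\|\le1.1$, and $S_iS_j=(S_iU)(S_jU)^\top$ is within $0.21$ of $W_iW_j^\top$ in operator norm. With $A=YY^\top$ we have $W_iW_i^\top=A$ and $W_0W_1^\top=0$. The identity
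$$A^2=(A-S_0^2)A+S_0^2(A-S_1^2)+S_0(S_0S_1)S_1$$
then gives $1\le0.21\,(1+1.21+1.21)<1$, a contradiction. ∎

### 3.2 Descent for symmetrically distributed noise

Put $\alpha=\beta_1/\beta_2\in(0,1]$, $\kappa=(1-\beta_1)/(1-\beta_2)$, and
$$\Phi(g)=\operatorname{tr}L^{1/2},\qquad\Gamma(g,\mu)=\Phi(g)-\Phi\big((g_k-\alpha^k\mu)_k\big).$$

**Lemma 3.2.** *The following statements hold with constants $c,C>0$ that depend only on $d_1,\beta_1,\beta_2$.*

1. $\langle\mu,\Psi_\varepsilon(g)\rangle\ge\kappa\,\Gamma(g,\mu)$.
2. $|\Gamma(g,\mu)-\Gamma(g',\mu')|\le C(|g-g'|_\rho+|\mu-\mu'|)$.
3. *If the $\xi_k$ are independent and symmetric with $\mathbb E|\xi_k|\le\Lambda$, then*
$$\mathbb E\,\Gamma(\mu+\xi,\mu)\ge\frac{c|\mu|^2}{\sqrt\varepsilon+\Lambda+|\mu|}.$$

*Proof of Lemma 3.2.* The number $\Phi(g)$ is the nuclear norm of $[\sqrt\varepsilon I,\sqrt{u_0}g_0,\sqrt{u_1}g_1,\dots]$. So $\Phi$ is convex and $|\Phi(g)-\Phi(g')|\le\sqrt{d_1}|g-g'|_\rho$. This proves item 2. Item 1 follows from convexity, because $\partial_k\Phi=u_kL^{-1/2}g_k$ and $w_k=\kappa u_k\alpha^k$.

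For a sequence $t$ in $[-1,1]$ let $h(t)=\mathbb E\,\Phi((t_k\mu+\xi_k)_k)$. The function $\Phi$ is even in each $g_k$, and the $\xi_k$ are independent and symmetric. Hence $h$ is even and convex in each $t_k$, and therefore non-decreasing in each $|t_k|$. By the Lipschitz bound, this monotonicity also applies when infinitely many coordinates change.

For $x^2+y^2\le\alpha^2$ put $t(x,y)=(\rho x,\,1-\alpha+y,\,1,1,\dots)$. Monotonicity gives
$$\mathbb E\,\Gamma(\mu+\xi,\mu)=h(1,1,\dots)-h\big((1-\alpha^k)_k\big)\ge h(t(x,y))-h(t(0,0)).\tag{4}$$
Fix $\xi$ and let $\chi(x,y)=\Phi((t_k(x,y)\mu+\xi_k)_k)$. We apply Lemma 3.1 at each point of the disc, with $Y=\sqrt{u_1}\mu$ and with $X_2$ the square root of the part of $L$ that does not involve $g_0,g_1$. It shows that the Laplacian of $\chi$ is at least
$$\eta=\frac{u_1\|\mu\|^2}{100(\sqrt\varepsilon+|\mu|+|\xi|_\rho)}.$$
So the average of $\chi$ over the boundary circle exceeds $\chi(0,0)$ by at least $\alpha^2\eta/4$. Now average (4) over the circle. Jensen's inequality and $|\mu|^2\le d_1\|\mu\|^2$ yield item 3. ∎

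### 3.3 Convergence rates for non-convex problems

*Proof of Theorem 1.4.* The constants below do not depend on $\varepsilon$, $n$, or the learning rates. The gradient $\nabla f=\mathbb E\,\mathcal G(\cdot,U_1)$ is $\Lambda$-Lipschitz, and $|\Psi_\varepsilon|\le C$ by Lemma 2.1(1). Put $\mu_n=\nabla f(\Theta_{n-1})$. Then $|\mu_{n+1}-\mu_n|\le C\gamma_n$ and $|\mu_n|+\mathbb E|G_n|\le Cn$.

We freeze the parameter over a window of logarithmic length. Define
$$m_n=\min\Big\{n,\Big\lceil\frac{3\log(n+1)}{\log(1/\rho)}\Big\rceil\Big\},\qquad t_n=\sum_{n-m_n<j\le n}\gamma_j,\qquad\bar\theta=\Theta_{n-m_n},\qquad\bar\mu=\nabla f(\bar\theta).$$
Let $\bar g_k=\mathcal G(\bar\theta,U_{n-k})$ for $k<m_n$, and $\bar g_k=\bar\mu$ otherwise. For $k<m_n$ the variable $U_{n-k}$ is independent of $(\Theta_{n-k-1},\bar\theta)$, so $\mathbb E|G_{n-k}-\bar g_k|\le Ct_n$. Consequently
$$\mathbb E|g^n-\bar g|_\rho+\mathbb E|\mu_n-\bar\mu|\le C(t_n+n\rho^{m_n})\le C(t_n+n^{-2}).$$
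Conditionally on $\bar\theta$, Lemma 3.2(3) applies to $\bar g$. Since $\omega$ is $1$-Lipschitz, the three items of Lemma 3.2 give
$$\mathbb E\langle\mu_n,\Psi_\varepsilon(g^n)\rangle\ge c\,\mathbb E\,\omega(|\mu_n|)-C(t_n+n^{-2}).$$

Insert this into $f(\Theta_n)\le f(\Theta_{n-1})-\gamma_n\langle\mu_n,\Psi_\varepsilon(g^n)\rangle+C\gamma_n^2$ and sum over $n\le N$. Each index $j$ occurs in $t_n$ for at most $C\log(j+1)$ values of $n$, and for these $\gamma_n\le\gamma_j$. Hence $\sum_{n\le N}\gamma_nt_n\le C\sum_{j\le N}\gamma_j^2\log(j+1)$. This proves (2). The bound for a constant learning rate follows by Jensen's inequality, as $\omega$ is convex and increasing.

Under the last assumptions of the theorem, (2) gives $\sum\gamma_n\omega(|\mu_n|)<\infty$ almost surely. Let $\eta>0$. If $|\mu_n|\ge2\eta$, then $|\mu_j|\ge\eta$ for all $j\ge n$ with $\gamma_n+\dots+\gamma_{j-1}\le\eta/C$. The tail of the series from $n$ on is then at least $\omega(\eta)\eta/C$. This can happen only finitely often, so $\mu_n\to0$. ∎

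## 4 From the Shampoo vector field to the Shampoo process

In this section we show that, on a Gaussian quadratic SOP, the process follows the flow of the vector field and cannot rest at an unstable zero.

### 4.1 Approximation by the flow

**Setting 4.1.** Consider a Gaussian quadratic SOP $(H,\Sigma)$ and $\gamma_n=\gamma n^{-\nu}$ with $\nu\in(0,1]$. Let $F=F_\varepsilon$ be the field for $\Sigma$, and let $\varphi_t$ be the flow of $\dot\theta=-F(H\theta)$. Fix $r>0$ and a positive definite $P$, and write $|\theta|_P=\langle P\theta,\theta\rangle^{1/2}$. Choose $\tau\in(0,1]$ with $2\tau\sup|\Psi_\varepsilon|_P\le r/8$, and $n_0\ge1$ with $\gamma_{n_0}\le\tau$. Let $n_{i+1}$ be minimal with $\sum_{n_i<n\le n_{i+1}}\gamma_n\ge\tau$. Put
$$h_i=\gamma_{n_i},\qquad W_i=|g^{n_i}-H\Theta_{n_i}|_\rho,\qquad\mathcal F_i=\sigma(\xi_1,\dots,\xi_{n_i}).$$

Constants in this section may depend on all these data, but not on $i$. The learning rates in a block $(n_i,n_{i+1}]$ sum to at most $2\tau$. So during a block both the process and the flow move by at most $r/8$. From $\gamma_n\ge\gamma/n$ we get $n_{i+1}\le Cn_i$. Together with the boundedness of the steps, this yields
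$$h_i\le C\gamma_{n_{i+1}},\qquad(n_{i+1}-n_i)h_i\le C,\qquad W_i\le C+\sum_{k<n_i}\rho^k|\xi_{n_i-k}|.\tag{5}$$

**Lemma 4.2.** *Assume Setting 4.1. For $n_i<n\le n_{i+1}$ let $e_n=|\Theta_n-\varphi_{\gamma_{n_i+1}+\dots+\gamma_n}(\Theta_{n_i})|_P$. For every $q\ge1$,*
$$\mathbb E[e_n^q\mid\mathcal F_i]^{1/q}\le C_q\big(\sqrt{h_i}+h_iW_i\big).$$
*This bound holds for arbitrary values of the position and the history at time $n_i$. Moreover, almost surely, $e_n\to0$ and $W_i\le h_i^{-1/2}$ for all large $i$.*

*Proof of Lemma 4.2.* Condition on $\mathcal F_i$. Write $\theta_j=\Theta_{n_i+j}$, $\eta_j=\gamma_{n_i+j}$, and $\bar\theta_j=\varphi_{\eta_1+\dots+\eta_j}(\theta_0)$. Let $\xi'_j=\xi_{n_i+j}$ for $j\ge1$, and let $\xi'_j$ be independent copies for $j\le0$. Define
$$\bar g^j=(H\bar\theta_{j-1}+\xi'_{j-k})_{k\ge0},\qquad S_l=\sum_{j=1}^l\eta_j\big(\Psi_\varepsilon(\bar g^j)-F(H\bar\theta_{j-1})\big).$$
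The variable $S_l$ is centered. By Lemma 2.1 and the Cauchy–Schwarz inequality, it is a Lipschitz function of $\xi'$ for the $\ell^2$ distance, with constant $C(\sum_{j\le l}\eta_j^2)^{1/2}\le C\sqrt{h_i}$. Gaussian concentration gives $\|S_l\|_{L^q}\le C_q\sqrt{h_i}$.

Each step in the block has length at most $Ch_i$. Therefore
$$|g^{n_i+j}-\bar g^j|_\rho\le C|\theta_{j-1}-\bar\theta_{j-1}|+Ch_i+\rho^j\Big(W_i+\sum_{k\ge0}\rho^k|\xi'_{-k}|\Big).$$
Also $\bar\theta_l=\theta_0-\sum_{j\le l}\eta_jF(H\bar\theta_{j-1})+O(h_i)$. Subtracting this from the recursion for $\theta_l$ gives
$$\|\theta_l-\bar\theta_l\|_{L^q}\le C_q\big(\sqrt{h_i}+h_iW_i\big)+C\sum_{j\le l}\eta_j\|\theta_{j-1}-\bar\theta_{j-1}\|_{L^q}.$$
The discrete Gronwall inequality proves the bound.

By (5), the $W_i$ have bounded moments of all orders. Hence $\mathbb Ee_n^q\le C_q\gamma_n^{q/2}$ and $\mathbb P(W_i>h_i^{-1/2})\le C_qh_i^{q/2}$. Both bounds are summable for $q>2/\nu$, which proves the last assertion. ∎

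We call an index $i$ *regular* if $|\Theta_{n_i}|_P\le r$ and $W_i\le h_i^{-1/2}$. By Lemma 4.2, the variables
$$\Xi_i=h_i^{-1/2}e_{n_{i+1}}\mathbb 1_{\{W_i\le h_i^{-1/2}\}}$$
satisfy $\mathbb E[\Xi_i^q\mid\mathcal F_i]\le C_q$.

### 4.2 Escape from unstable zeros

**Lemma 4.3.** *Assume Setting 4.1. Let $V\colon E\to[0,\infty)$ be Lipschitz, let $v\in E$, and let $c>0$. Assume that $V(\varphi_t\theta)\ge e^{ct}V(\theta)$ as long as the trajectory stays in $\{|\cdot|_P\le3r\}$. Assume also that, for all $\theta\in E$ and $s\in\mathbb R$,*
$$|V(\theta+sv)-V(\theta)|\le|s|\le\max\{V(\theta+sv),V(\theta-sv)\}.$$
*Then, almost surely, $|\Theta_{n_i}|_P>r$ for infinitely many $i$.*

*Proof of Lemma 4.3.* Put $\lambda=e^{c\tau}$, $\lambda'=(1+\lambda)/2$, and $V_i=V(\Theta_{n_i})$. Let $C_V$ be a Lipschitz constant of $V$ for $|\cdot|_P$. For regular $i$,
$$V_{i+1}\ge\lambda V_i-C_V\sqrt{h_i}\,\Xi_i.\tag{6}$$
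By Markov's inequality we can fix $A$ such that, for every $i$, the event
$$\mathcal B_i=\{C_V\Xi_{i+j}\le(\lambda-\lambda')A(\lambda')^{j-1}\text{ for all }j\ge1\}$$
has conditional probability at least $\frac12$ given $\mathcal F_{i+1}$.

We claim that there is $p>0$ such that, for all large $i$,
$$\mathbb P\big(V_{i+1}\ge A\sqrt{h_i}\mid\mathcal F_i\big)\ge p\quad\text{if $i$ is regular.}\tag{7}$$
Condition on $\mathcal F_i$ and let $s=\pm A'\sqrt{h_i}$, with the sign chosen so that $V(\Theta_{n_i}+sv)\ge|s|$. Let $\mathbb Q$ be the law under which the noise in the block has mean $sHv$. Since $G_n=H(\Theta_{n-1}+sv)+(\xi_n-sHv)$, the shifted process $\Theta_n+sv$ follows the Shampoo recursion with centered noise under $\mathbb Q$. The shift changes $W_i$ by $O(|s|)$.

For large $i$, Lemma 4.2 therefore shows that, with $\mathbb Q$-probability at least $\frac12$,
$$V_{i+1}\ge V(\Theta_{n_{i+1}}+sv)-|s|\ge(\lambda-1)|s|-C\sqrt{h_i},$$
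where $C$ does not depend on $A'$. Choose $A'=(A+C)/(\lambda-1)$. By (5), the second moment of $d\mathbb Q/d\mathbb P$ is
$$\exp\big((n_{i+1}-n_i)s^2|\Sigma^{-1/2}Hv|^2\big)\le C'.$$
The Cauchy–Schwarz inequality now proves (7) with $p=1/(4C')$.

Let $\mathcal N_l$ be the event that all $i\ge l$ are regular, and let $i\ge l$. On $\mathcal N_l\cap\mathcal B_i\cap\{V_{i+1}\ge A\sqrt{h_i}\}$, induction with (6) gives $V_{i+j}\ge A(\lambda')^{j-1}\sqrt{h_i}$ for all $j\ge1$. This is impossible, because $V$ is bounded on balls. Thus $\mathbb P(\mathcal N_l\mid\mathcal F_i)\le1-p/2$ for all large $i$. Lévy's zero–one law gives $\mathbb P(\mathcal N_l)=0$. The last assertion of Lemma 4.2 finishes the proof. ∎

### 4.3 Long-time behavior near the minimizer

**Proposition 4.4.** *Consider a Gaussian quadratic SOP and learning rates as in Setting 4.1. Let $P$ be positive definite and let $r,c>0$.*

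1. *If $J_\varepsilon H$ has an eigenvalue with negative real part, then $\mathbb P(\Theta_n\to0)=0$.*
2. *If $\langle P\theta,F(H\theta)\rangle\le-c|\theta|_P^2$ for $|\theta|_P\le3r$, then $\liminf_n|\Theta_n|_P\ge r/2$ almost surely.*
3. *If $\langle P\theta,F(H\theta)\rangle\ge c|\theta|_P^2$ for $|\theta|_P\le3r$, and $\Theta_0=0$, then $\mathbb P(\Theta_n\to0)>0$.*

*Proof of Proposition 4.4.* For item 1, put $X(\theta)=-F(H\theta)$ and $A=DX(0)$. Split $E=E^+\oplus E^-$ according to the eigenvalues of $A$ with positive and with non-positive real part. By assumption $E^+\ne\{0\}$. The center-stable manifold theorem for $C^1$ fields (see [21]) provides a $C^1$ map $\chi$ from a neighborhood of $0$ in $E^-$ to $E^+$, with $\chi(0)=0$ and $D\chi(0)=0$, such that $X$ is tangent to its graph. After a cutoff away from $0$, we may assume that $\chi$ is globally Lipschitz.

Along the flow put $z=\theta^+-\chi(\theta^-)$. The point $\tilde\theta=\theta-z$ lies on the graph, so as $\theta\to0$,
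$$\dot z=X^+(\theta)-X^+(\tilde\theta)-D\chi(\theta^-)\big(X^-(\theta)-X^-(\tilde\theta)\big)=Az+o(1)|z| .$$
By Lyapunov's theorem, $E^+$ has an inner product in which $\langle z,Az\rangle_+>0$ for $z\ne0$. So Lemma 4.3 applies, for sufficiently small constants $r$ and $c$, with $V(\theta)=|z|_+$ and any $v\in E^+$ with $|v|_+=1$. This proves item 1.

For items 2 and 3 put $V=|\cdot|_P$, $V_i=V(\Theta_{n_i})$, and $\lambda=e^{c\tau}$. In the situation of item 2, Lemma 4.3 gives $V_i>r$ infinitely often. If $V_i>r$, then $V_{i+1}\ge7r/8$. If $3r/4\le V_i\le r$ and $i$ is large, then $V_{i+1}\ge\lambda V_i-e_{n_{i+1}}\ge V_i$, because $e_n\to0$. Hence $V_i\ge3r/4$ for all large $i$. The process moves by at most $r/8$ within a block, so item 2 follows.

In the situation of item 3, every regular $i$ satisfies $V_{i+1}\le\lambda^{-1}V_i+\sqrt{h_i}\,\Xi_i$. The event $\mathcal B$ that $V_l\le r$ and $|\xi_n|\le1$ for all $n\le n_l$ has positive probability, by continuity and $\Psi_\varepsilon(0)=0$. By (5) and Markov's inequality,
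$$\mathbb P\big(W_i>h_i^{-1/2}\text{ or }\sqrt{h_i}\,\Xi_i>(1-\lambda^{-1})r\text{ for some }i\ge l\mid\mathcal B\big)\le C_q\sum_{i\ge l}h_i^{q/2}.$$
For $q>2/\nu$ and large $l$, this is less than one. So with positive probability all $i\ge l$ are regular. On this event $e_n\to0$ implies first $V_i\to0$ and then $\Theta_n\to0$. ∎

## 5 Non-convergence of two-sided Shampoo for Gaussian noise

In this section we assume $ab>0$. We construct a noise covariance for which the operator $J_0$ of Lemma 2.3 is far from symmetric, and then choose the Hessian.

### 5.1 A singular limit of the noise covariance

**Setting 5.1.** Let $\delta\in(0,1]$ and $K\ge1$. Split off the first row and the first column of the standard Gaussian matrices $\zeta_k$, and define $T$ by
$$\zeta_k=\begin{pmatrix}Y_k&X_k\\Z_k&D_k\end{pmatrix},\qquad\xi_k=T\zeta_k=\begin{pmatrix}Y_k&\delta x_k\\\delta Z_k&KD_k\end{pmatrix},\qquad x_k=X_k+(Y_k,0,\dots,0).$$
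Note that $\det T>0$. Let $L,R$ belong to the history $\xi$ with $\varepsilon=0$, and put $\psi_k=L^{-a}\xi_kR^{-b}$. Define
$$
\begin{aligned}
L_D&=\sum_ju_jD_jD_j^\top,&p_1&=\Big(\sum_ju_jx_jD_j^\top\Big)L_D^{-1},&x_k^\perp&=x_k-p_1D_k,&\ell_1&=|Y|_u^2+\delta^2|x^\perp|_u^2,\\
R_D&=\sum_ju_jD_j^\top D_j,&p_2&=R_D^{-1}\sum_ju_jD_j^\top Z_j,&Z_k^\perp&=Z_k-D_kp_2,&\ell_2&=|Y|_u^2+\delta^2|Z^\perp|_u^2.
\end{aligned}
$$
Let $\mathcal S_K$ be the operator that multiplies the blocks in the positions $Y,X,Z,D$ by $1,K^{2b},K^{2a},K^{2a+2b-1}$, respectively.

The maps $x\mapsto x^\perp$ and $Z\mapsto Z^\perp$ are orthogonal projections for $|\cdot|_u$. By Lemma 2.2, the variables $|Y|_u^{-1}$, $\|L_D^{-1}\|$, $\|R_D^{-1}\|$, and hence $p_1,p_2,x_k^\perp,Z_k^\perp$, have moments of all orders. These moments are bounded uniformly in $k$ and in $\beta_2\ge\beta_0$, for any fixed $\beta_0>0$.

**Lemma 5.2.** *Assume Setting 5.1 and fix $\delta$. As $K\to\infty$, the operator $\mathcal S_KJ_0T$ converges to the operator $Q_\delta V=\sum_kw_k\mathbb E[\psi_k^\infty\langle\zeta_k,V\rangle]$, where*
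$$\psi_k^\infty=\begin{pmatrix}\ell_1^{-a}\ell_2^{-b}Y_k&\delta\ell_1^{-a}\big(x_k^\perp R_D^{-b}-\mathbb 1_{\{b=1/2\}}\ell_2^{-b}Y_kp_2^\top\big)\\[2pt]\delta\ell_2^{-b}\big(L_D^{-a}Z_k^\perp-\mathbb 1_{\{a=1/2\}}\ell_1^{-a}Y_kp_1^\top\big)&L_D^{-a}D_kR_D^{-b}\end{pmatrix}.$$

*Proof of Lemma 5.2.* We first show that $\mathcal S_K\psi_k\to\psi_k^\infty$ almost surely. Let $\Delta=\operatorname{diag}(1,K,\dots,K)$, of the appropriate size, and let $\mathbf e_i$ be the standard basis vectors. Then
$$\Delta^{-1}\xi_k\to\xi_k^\infty=\begin{pmatrix}Y_k&\delta x_k\\0&D_k\end{pmatrix},\qquad\Delta^{-1}L\Delta^{-1}\to L_\infty=\sum_ku_k\xi_k^\infty(\xi_k^\infty)^\top\succ0 .$$
Direct multiplication gives $L_\infty(1,-\delta p_1)^\top=\ell_1\mathbf e_1$. Hence $L^{-1}\to\ell_1^{-1}\mathbf e_1\mathbf e_1^\top$. So the smallest eigenvalue $\lambda$ of $L$ tends to $\ell_1$, and a corresponding unit eigenvector $v$ tends to $\mathbf e_1$. Moreover,
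$$\Delta v=\lambda(\Delta L^{-1}\Delta)\Delta^{-1}v\to\ell_1L_\infty^{-1}\mathbf e_1=(1,-\delta p_1)^\top .$$
Since $K^{-2}L\to\operatorname{diag}(0,L_D)$, we can write
$$L^{-a}=\lambda^{-a}vv^\top+K^{-2a}A,\qquad A\to\operatorname{diag}(0,L_D^{-a}),\qquad Av=0 .$$
In particular $A\mathbf e_1=A(\mathbf e_1-v/v_1)=O(K^{-1})$. The transposed statements hold for $R$. They combine to give
$$\Delta^{2a-1}L^{-a}\xi_k\to\begin{pmatrix}\ell_1^{-a}Y_k&\delta\ell_1^{-a}x_k^\perp\\0&L_D^{-a}D_k\end{pmatrix},\qquad R^{-b}\Delta^{2b}\to\begin{pmatrix}\ell_2^{-b}&-\mathbb 1_{\{b=1/2\}}\delta\ell_2^{-b}p_2^\top\\0&R_D^{-b}\end{pmatrix}.$$
Multiplying these limits identifies the blocks $Y$, $X$, and $D$. The block $Z$ follows by transposition.

Next we prove uniform integrability. From $u_k\xi_k\xi_k^\top\preceq L$ and Jensen's inequality for the concave powers $1-2a$ and $2b$, we get
$$|(\psi_k)_{ij}|\le|\xi_k^\top L^{-a}\mathbf e_i|\,|R^{-b}\mathbf e_j|\le u_k^{-1/2}(L_{ii})^{1/2-a}\big((R^{-1})_{jj}\big)^b .$$
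All moments of $\Delta_{ii}^{-2}L_{ii}$ are bounded in $K$. The same holds for $\Delta_{jj}^2(R^{-1})_{jj}$ by Lemma 2.2, because $\Delta^{-1}\mathbb E[R]\Delta^{-1}$ has a positive definite limit. Using the transposed bound for the block $Z$, we obtain $\|\mathcal S_K\psi_k\|_{L^4}\le Cu_k^{-1/2}$ uniformly in $K$. Since $\sum_kw_ku_k^{-1/2}<\infty$, we may pass to the limit in (3). ∎

### 5.2 Instability of the minimizer

Let $E_{ij}$ be the matrix units. We will use that, almost surely,
$$u_kD_k^\top L_D^{-1}D_k\prec I\qquad\text{and}\qquad u_kD_kR_D^{-1}D_k^\top\prec I.\tag{8}$$
This holds because $L_D$ and $R_D$ remain positive definite when their $k$-th summand is removed.

**Proposition 5.3.** *Assume Setting 5.1. For every sufficiently small $\delta$ there is a positive definite $H$ such that, for all sufficiently large $K$:*

1. *$J_0H$ has an eigenvalue with negative real part;*
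2. *$J_0$ is not symmetric, and $\langle V,J_0V\rangle<0$ for some $V$.*

*Moreover, there are $c,C>0$, depending only on $d_1,d_2,a,b$, such that for $1-\beta_2\le c$ one can choose $\delta$ and $H$ with $\operatorname{cond}(H)\le C(1-\beta_2)^{-2}$.*

*Proof of Proposition 5.3.* We first estimate $q_\delta=\langle E_{11},Q_\delta E_{12}\rangle$. The derivative of $|x^\perp|_u^2$ with respect to the first entry $X_{k,1}$ of $X_k$ is $2u_kx^\perp_{k,1}$. Gaussian integration by parts gives
$$q_\delta=\sum_kw_k\mathbb E\big[\ell_1^{-a}\ell_2^{-b}Y_kX_{k,1}\big]=-2a\delta^2\sum_kw_ku_k\,\mathbb E\big[\ell_1^{-a-1}\ell_2^{-b}Y_kx_{k,1}^\perp\big].$$
Put $s=2a+2b+2$. By the mean value theorem,
$$\big|\ell_1^{-a-1}\ell_2^{-b}-|Y|_u^{-s}\big|\le C\delta^2\big(|x|_u^2+|Z|_u^2\big)|Y|_u^{-s-2}.$$
Changing the sign of $D_j$ shows that $\mathbb E[D_j^\top L_D^{-1}D_k]=0$ for $j\ne k$. Therefore
$$\mathbb E[x_{k,1}^\perp\mid Y]=(1-\pi_k)Y_k,\qquad\pi_k=u_k\,\mathbb E\big[(D_k^\top L_D^{-1}D_k)_{11}\big].$$
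It follows that
$$q_\delta=-2a\delta^2\sum_kw_ku_k\Big((1-\pi_k)\,\mathbb E\big[Y_k^2|Y|_u^{-s}\big]+O(\delta^2)\Big),\tag{9}$$
where the error term is uniform in $k$ and in $\beta_2\ge\beta_0$. By (8) we have $\pi_k<1$. So $q_\delta<0$ for all small $\delta$.

Changing the sign of the first row commutes with $\Psi_\varepsilon$ and preserves the law of $\xi$. Hence $J_0$ leaves $E'=\operatorname{span}\{E_{1j}\}_j$ invariant. The restriction of $T$ to $E'$ does not depend on $K$, and it satisfies $TE_{11}=E_{11}+\delta E_{12}$ and $TE_{12}=\delta E_{12}$. By Lemma 5.2, the matrix of $J_0|_{E'}$ converges as $K\to\infty$. Because $b>0$, all rows of the limit except the first vanish. The first row begins with
$$j_{11}=\langle E_{11},Q_\delta E_{11}\rangle-q_\delta,\qquad j_{12}=q_\delta/\delta<0 .$$
In particular, $J_0$ is not symmetric for large $K$.

Let $t=\max\{1,(|j_{11}|+1)/|j_{12}|\}$. Let $H$ act as $\begin{pmatrix}1&t\\t&2t^2\end{pmatrix}$ on $\operatorname{span}\{E_{11},E_{12}\}$ and as the identity on its orthogonal complement. The spectrum of $H$ lies in $[\frac13,3t^2]$, and
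$$\operatorname{tr}(J_0H|_{E'})\to j_{11}+tj_{12}\le-1 .$$
This proves item 1. Evaluating the trace in an orthonormal eigenbasis of $H|_{E'}$ produces a $V$ with $\langle V,J_0V\rangle<0$. This proves item 2.

For the last assertion take $\beta_0=\frac12$. The moment bounds give $|j_{11}|\le C$ and $\pi_k\le Cu_k$, so $\pi_k\le\frac12$ if $1-\beta_2$ is small. The Cauchy–Schwarz inequality gives $\mathbb E[Y_k^2|Y|_u^{-s}]\ge(\mathbb E|Y_k|)^2/\mathbb E|Y|_u^s\ge c$. Furthermore,
$$\sum_kw_ku_k=\frac{(1-\beta_1)(1-\beta_2)}{1-\beta_1\beta_2}\ge\frac{1-\beta_2}2 .$$
By (9), some $\delta$ that does not depend on $\beta_1,\beta_2$ yields $|j_{12}|\ge c(1-\beta_2)$. Then $\operatorname{cond}(H)\le9t^2\le C(1-\beta_2)^{-2}$. ∎

### 5.3 Repulsion in all directions

To obtain an error floor we make every direction unstable. This requires the sign of $\det J_0$ and a fact from linear algebra.

**Lemma 5.4.** *Assume Setting 5.1. If $\delta$ is sufficiently small, then $\det J_0>0$ for all sufficiently large $K$.*

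*Proof of Lemma 5.4.* By Lemma 5.2 it suffices to show that $\det Q_\delta>0$. Divide the blocks $X$ and $Z$ of $\psi_k^\infty$ by $\delta$ and let $\delta\to0$. By dominated convergence, the rescaled operator tends to an operator $Q$, in which $\ell_1$ and $\ell_2$ are replaced by $|Y|_u^2$. We show that $\det Q>0$.

In the limit, the output block $Y$ depends only on the sequence $Y$, and the output block $D$ only on $D$. The output block $X$ is uncorrelated with $Z_k$: its first summand is independent of $Z$, and its second summand is odd in $Y$. So $Q$ is block triangular in the order $Y,D,X,Z$. The terms with indicators do not contribute to the diagonal blocks, since they are independent of $X$ and of $Z$, respectively.

The diagonal blocks are therefore the $w_k$-weighted sums of the maps
$$
\begin{aligned}
Y&:\ V\mapsto\mathbb E\big[Y_k^2|Y|_u^{-2a-2b}\big]\,V,\\
D&:\ V\mapsto\mathbb E\big[L_D^{-a}D_kR_D^{-b}\langle D_k,V\rangle\big],\\
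X&:\ V\mapsto\mathbb E\big[|Y|_u^{-2a}\big]\;V\,\mathbb E\big[(I-u_kD_k^\top L_D^{-1}D_k)R_D^{-b}\big],\\
Z&:\ V\mapsto\mathbb E\big[|Y|_u^{-2b}\big]\;\mathbb E\big[L_D^{-a}(I-u_kD_kR_D^{-1}D_k^\top)\big]\,V .
\end{aligned}
$$
The law of $D$ is invariant under signed permutations of rows and of columns. Hence each of these maps is a multiple of the identity.

Each map also has positive trace. For $D$ the trace is $\mathbb E|L_D^{-a/2}D_kR_D^{-b/2}|^2$. For $X$ and $Z$ we use (8) and the fact that a product of two positive definite matrices has positive trace. Thus $\det Q>0$. ∎

The next lemma belongs to Ballantine's theory of products of positive definite matrices [3]; see also [16]. We include a proof for completeness.

**Lemma 5.5.** *Let $B$ be a bilinear form on $\mathbb R^d$ with positive determinant, and assume $B(x,x)>0$ for some $x$. If $d\ge3$, assume that $B$ is not symmetric. Then $B$ has a triangular matrix with positive diagonal in some basis.*

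*Proof of Lemma 5.5.* Let $\mathcal C=\{x:B(x,x)>0\}$. For $x\in\mathcal C$, the hyperplane $x^\circ=\{y:B(x,y)=0\}$ is a complement of $\mathbb Rx$, and $B$ has positive determinant on it. This settles $d\le2$. For $d\ge3$, by induction it suffices to find $x\in\mathcal C$ such that $x^\circ$ meets $\mathcal C$ and $B$ is not symmetric on $x^\circ$. Let $S$ and $A\ne0$ be the symmetric and antisymmetric parts of $B$.

Suppose that $B$ has no zero on $\mathcal C\times\mathcal C$. Then $S$ is not positive definite on any plane, so $\mathcal C=\mathcal C_+\cup(-\mathcal C_+)$ for an open convex cone $\mathcal C_+$. By connectedness, $B\ge0$ on $\overline{\mathcal C_+}\times\overline{\mathcal C_+}$. If $z\in\ker S$, then $\pm z\in\overline{\mathcal C_+}$, which forces $B(z,\cdot)=0$ and $z=0$. So $S$ is invertible.

For nonzero $z\in\partial\mathcal C_+$, the functional $B(z,\cdot)$ supports $\mathcal C_+$ at the smooth boundary point $z$. It is therefore a multiple of $S(z,\cdot)$, and $z$ is an eigenvector of $S^{-1}A$. Since $d\ge3$, the set $\partial\mathcal C_+\setminus\{0\}$ is connected and spans $\mathbb R^d$. So $A$ is a multiple of $S$, which contradicts $A\ne0$.

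Hence the open set of all $x\in\mathcal C$ for which $x^\circ$ meets $\mathcal C$ is not empty. Fix $v,w$ with $A(v,w)\ne0$. If $A$ vanishes on $x^\circ$, then $A=B(x,\cdot)\wedge\ell$ for some functional $\ell$. In that case $B(x,\cdot)$ lies in the span of $A(v,\cdot)$ and $A(w,\cdot)$. This confines $x$ to a plane, which we can avoid because $d\ge3$. ∎

We will also use the scaling identity
$$\Psi_\varepsilon(\sigma g)=\sigma^{1-2a-2b}\,\Psi_{\varepsilon/\sigma^2}(g),\qquad\sigma>0.\tag{10}$$
It shows that if $\Theta$ is the Shampoo process for $(H,\sigma^2\Sigma)$, then $\Theta/\sigma$ is the Shampoo process for $(H,\Sigma)$ with damping $\varepsilon/\sigma^2$ and learning rates $\sigma^{-2a-2b}\gamma_n$.

*Proof of Theorem 1.5.* Choose $\delta$ and $K$ according to Proposition 5.3 and Lemma 5.4, and let $\Sigma=TT^\top$. Since $d_1d_2$ is even, Lemma 5.5 applies to the form $-\langle\cdot,J_0\cdot\rangle$. So there is an invertible $S$ such that $-S^\top J_0S$ is triangular with positive diagonal. Put $H=SS^\top$. Then $-J_0H$ is similar to $-S^\top J_0S$, and all its eigenvalues are positive.

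By Lyapunov's theorem there are a positive definite $P$ and $c_0>0$ with $\langle P\theta,J_0H\theta\rangle\le-2c_0|\theta|_P^2$. By the joint continuity in Lemma 2.3, there is $r>0$ such that
$$\langle P\theta,F_{\varepsilon'}(H\theta)\rangle\le-c_0|\theta|_P^2\qquad\text{for all }\varepsilon'\in(0,r]\text{ and }|\theta|_P\le3r .$$
If $\varepsilon/\sigma^2\le r$, then Proposition 4.4(2) applies to $\Theta/\sigma$. It gives $\liminf_n|\Theta_n|_P\ge r\sigma/2$ almost surely. ∎

## 6 Characterization of the convergence of Shampoo

In this section we prove a stability estimate that is uniform in the noise covariance. We then combine it with the preceding results to obtain Theorems 1.6 and 1.3.

### 6.1 Stability below the critical condition number

**Proposition 6.1.** *There are $c,C>0$, depending only on $d_1,d_2$, such that for $1-\beta_2\le c$, every $\varepsilon>0$, and every positive definite $\Sigma$, there is a positive definite $P$ with $\|PJ_\varepsilon-I\|\le C(1-\beta_2)$.*

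*Proof of Proposition 6.1.* We may assume $\beta_2\ge\frac12$. For the history $\xi$ define the random operators
$$\mathcal AV=L^{-a}VR^{-b},\qquad\mathcal E_kV=L^a\,\partial_k(L^{-a})[V]\,\xi_k+\xi_k\,\partial_k(R^{-b})[V]\,R^b .$$
Apply the product rule in $J_\varepsilon=\sum_k\mathbb E\,\partial_k\Psi_\varepsilon(\xi)$. In the terms where $\partial_k$ acts on a preconditioner, changing the signs of the $\xi_j$ with $j\ne k$ allows us to replace $M$ by $w_k\xi_k$. Thus
$$J_\varepsilon=\mathbb E\mathcal A+\sum_kw_k\,\mathbb E[\mathcal A\mathcal E_k].\tag{11}$$
Lemma 2.1(2) gives $\|\mathcal E_k\|\le Cu_k(\|L^{-1/2}\xi_k\|^2+\|\xi_kR^{-1/2}\|^2)$. In the notation of Lemma 2.2, we have $\|L^{-1/2}\xi_k\|^2\le\|\hat L^{-1}\|\,|\bar L^{-1/2}\xi_k|^2$. The Gaussian matrix $\bar L^{-1/2}\xi_k$ has second moment at most $d_1$. With the same bounds for $R$, we get $\|\mathcal E_k\|_{L^2}\le Cu_k\le C(1-\beta_2)$.

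Next we compare $\mathcal A$ with the operator $\bar{\mathcal A}V=\bar L^{-a}V\bar R^{-b}$, where $\bar R=\mathbb ER$. Use an eigenbasis of $\bar L$ on the left and an eigenbasis of $L$ on the right. Entry by entry, the inequality $|t^{2a}-1|\le|t-t^{-1}|$ gives
$$|\bar L^aL^{-a}-I|\le|\bar L^{1/2}L^{-1/2}-\bar L^{-1/2}L^{1/2}|=|(I-\hat L)\bar L^{1/2}L^{-1/2}|\le|I-\hat L|\,\|\hat L^{-1}\|^{1/2}.$$
The matrix $\hat L-I$ is a $u$-weighted sum of independent centered matrices with bounded moments. The Marcinkiewicz–Zygmund inequality gives $\|\hat L-I\|_{L^8}\le C(\sum_ku_k^2)^{1/2}\le C\sqrt{1-\beta_2}$. By Lemma 2.2, the same estimates for $R$, and Hölder's inequality,
$$\|\bar{\mathcal A}^{-1}\mathcal A-I\|_{L^2}\le C\sqrt{1-\beta_2}.$$

The operator $P=(\mathbb E\mathcal A)^{-1}$ is positive definite. For small $1-\beta_2$, the last estimate yields $\|P\bar{\mathcal A}\|\le2$. By (11),
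$$PJ_\varepsilon-I=P\bar{\mathcal A}\sum_kw_k\,\mathbb E\big[\bar{\mathcal A}^{-1}\mathcal A\,\mathcal E_k\big].$$
The Cauchy–Schwarz inequality bounds the norm of the right-hand side by $C(1-\beta_2)$. ∎

### 6.2 Proofs of the remaining main results

*Proof of Theorem 1.6.* Since $\operatorname{cond}(H)\ge1$, the assumption in item 1 forces $(1-\beta_2)^2\le c$. For small $c$ we may therefore take $P$ from Proposition 6.1. The bound $|\theta||H\theta|\le\sqrt{\operatorname{cond}(H)}\,\langle\theta,H\theta\rangle$ gives, again for small $c$,
$$\langle P\theta,J_\varepsilon H\theta\rangle\ge\Big(1-C(1-\beta_2)\sqrt{\operatorname{cond}(H)}\Big)\langle\theta,H\theta\rangle\ge\tfrac12\langle\theta,H\theta\rangle .$$
As $F_\varepsilon$ is $C^1$ and vanishes at $0$, Proposition 4.4(3) proves item 1.

For item 2, take $T$ and $H$ from the last assertion of Proposition 5.3. By Lemma 2.3, the operator $J_{\varepsilon/\sigma^2}H$ has an eigenvalue with negative real part when $\sigma$ is large. By (10) and Proposition 4.4(1), we have $\mathbb P(\Theta_n\to0)=0$ on the SOP $(H,\sigma^2TT^\top)$, for every $\Theta_0$. ∎

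*Proof of Theorem 1.3.* Item 3 implies item 1 by Theorem 1.4. Item 1 implies item 2, because Gaussian quadratic SOPs are symmetric and $H$ is invertible.

Suppose finally that item 3 fails, so that $ab>0$. Proposition 5.3(1) provides $T$ and $H$ for the given $\beta_1$ and $\beta_2$. By Lemma 2.3, the operator $J_{\varepsilon/\sigma^2}H$ has an eigenvalue with negative real part for large $\sigma$. By (10) and Proposition 4.4(1), convergence to $0$ has probability zero on the SOP $(H,\sigma^2TT^\top)$. So item 2 fails. ∎

## References

1. K. An et al. ASGO: Adaptive structured gradient optimization. NeurIPS, 2025.
2. R. Anil, V. Gupta, T. Koren, K. Regan, Y. Singer. Scalable second order optimization for deep learning. arXiv:2002.09018.
3. C. S. Ballantine. Products of positive definite matrices. III. *J. Algebra* 10 (1968).
4. M. Benaïm. Dynamics of stochastic approximation algorithms. *Séminaire de Probabilités* XXXIII, 1999.
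5. J. Bernstein, J. Zhao, K. Azizzadenesheli, A. Anandkumar. signSGD with majority vote is communication efficient and fault tolerant. ICLR, 2019.
6. W. J. Davis, D. J. H. Garling, N. Tomczak-Jaegermann. The complex convexity of quasi-normed linear spaces. *J. Funct. Anal.* 55 (1984).
7. S. Dereich, T. Do, A. Jentzen, P. von Wurstemberger. Adam symmetry theorem: characterization of the convergence of the stochastic Adam optimizer. arXiv:2511.06675.
8. S. Dereich, A. Jentzen. Convergence rates for the Adam optimizer. arXiv:2407.21078.
9. S. Dereich, A. Jentzen, S. Kassing. ODE approximation for the Adam algorithm: general and overparametrized setting. Preprint, 2025.
10. T. Do, S. Dereich, A. Jentzen. On MUON optimization: From non-convergence to an error analysis with Polar Express and the Newton-Schulz polynomial from implementations. arXiv:2608.04607.
11. R. Eschenhagen, A. Cai, T.-H. Lee, H.-J. M. Shi. Clarifying Shampoo: Adapting spectral descent to stochasticity and the parameter trajectory. arXiv:2602.09314.
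12. V. Gupta, T. Koren, Y. Singer. Shampoo: Preconditioned stochastic tensor optimization. ICML, 2018.
13. D. Jakovetić et al. Nonlinear gradient mappings and stochastic optimization: A general framework with applications to heavy-tail noise. *SIAM J. Optim.* 33 (2023).
14. P. Kasimbeg et al. Accelerating neural network training: An analysis of the AlgoPerf competition. ICLR, 2025.
15. H. Li, Y. Dong, Z. Lin. Convergence rate analysis of the AdamW-style Shampoo: Unifying one-sided and two-sided preconditioning. arXiv:2601.07326.
16. J. McCammond, G. Paolini. Factoring isometries of quadratic spaces into reflections. *J. Algebra* 605 (2022).
17. R. Pemantle. Nonconvergence to unstable points in urn models and stochastic approximations. *Ann. Probab.* 18 (1990).
18. S. J. Reddi, S. Kale, S. Kumar. On the convergence of Adam and beyond. ICLR, 2018.
19. A. Sarkar, N. Mandal, M. T. Wells. Minimax optimality of Shampoo for nonstationary stochastic optimization. arXiv:2610.16923.
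20. H.-J. M. Shi et al. A distributed data-parallel PyTorch implementation of the distributed Shampoo optimizer for training neural networks at-scale. arXiv:2309.06497.
21. A. Vanderbauwhede. Centre manifolds, normal forms and elementary bifurcations. *Dynamics Reported* 2 (1989).
22. S. Xie, T. Wang, S. Reddi, S. Kumar, Z. Li. Structured preconditioners in adaptive optimization: A unified analysis. ICML, 2025.
23. Y. Zhang, C. Chen, N. Shi, R. Sun, Z.-Q. Luo. Adam can converge without any modification on update rules. NeurIPS, 2022.
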